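# Entanglement spectrum and entropies of the regularized Calogero model in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reduced density matrix of two trapped particles with repulsion $g/(r^2+2d^2)$, in any dimension $D$, for every relative eigenstate with angular momentum $l$ and the center of mass in its ground state. The matrix has finite rank if and only if $E-D-l$ is an even integer. This happens exactly on the quasi-exactly solvable curves, where we determine the rank. At all other couplings no occupation number vanishes, and the occupations decay as a stretched exponential whose constant depends only on $d$ and $D$. In one dimension, $\ln(1/\lambda_k)\sim(3\pi dk)^{2/3}$. The Rényi entropies of non-integer order and the von Neumann entropy are infinitely differentiable in $g$ except on the solvable curves, where we find their leading singularities.

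## I. Introduction

The Calogero model [1] is one of the few interacting systems whose entanglement can be computed exactly. At special couplings its reduced density matrices are finite matrices [2], and its Rényi entropies have been found to be non-analytic there [3].

Downing showed that polynomial eigenfunctions survive when the interaction is regularized by a cutoff length $d$ [4]. Pont, Osenda and Serra [5] studied the one-dimensional case. They found curves in the $(d,g)$ plane on which the one-particle reduced density matrix (1-RDM) is finite, and they diagonalized the lowest cases. Away from the curves their results are numerical. Their explanation of the kinks in the Rényi entropies assumes that the small eigenvalues vanish as $(g-g_n)^{2k}$, with undetermined integers $k$, and that the infinite sum over them can be expanded term by term. They left open the three-dimensional problem with non-zero angular momentum.

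Infinite entanglement spectra have been studied for other interactions. Giesbertz and van Leeuwen related vanishing occupations to the Fourier transform of the pair correlation factor, and discussed the geometric decay produced by harmonic interactions [6]. The Coulomb cusp gives $\lambda_k\sim \text{const}\times k^{-8/3}$ [7,8]. Logarithmic eigenvalue asymptotics for positive convolution kernels in one dimension go back to Widom [9]. The kernels met here grow at infinity and are not positive, so they need a separate argument.

In this work we treat all repulsive couplings, dimensions and angular momenta. We prove that the solvable curves are the only places where the 1-RDM is finite, and also the only places where the entropies are not smooth. We obtain the rank on the curves and the decay law off them. The singularities are derived without assumptions, and they turn out to be present in the von Neumann entropy too.

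Section II introduces the model and an integral representation of its eigenfunctions. Sections III and IV treat the polynomial and the non-polynomial states. The entropies are studied in Section V, and Section VI discusses the results.

## II. The model and its eigenfunctions

For $x_1,x_2\in\mathbb R^D$, $g>0$ and $d>0$, the Hamiltonian is

$$H=\sum_{i=1}^2\frac{p_i^2+x_i^2}{2}+\frac{g}{|x_1-x_2|^2+b^2},\qquad b=\sqrt2\,d. \tag{1}$$

As in Ref. [5], the center of mass is in its ground state. The normalized eigenfunctions with angular momentum $l$ are then

$$\Psi(x_1,x_2)=e^{-(x_1^2+x_2^2)/2}F(x_1-x_2),\qquad F(u)=Y(u)f(u^2), \tag{2}$$

where $Y$ is any non-zero homogeneous harmonic polynomial of degree $l$. For $D=1$, the choices $Y=1$ and $Y=u$ give the symmetric and antisymmetric states.

Put $\kappa=l+D/2$, $E=D+l+2\sigma$ and $t=u^2$. Then $f$ is the normalizable solution, analytic at $t=0$, of

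$$\Big(\mathcal L+\frac{g}{2(t+b^2)}\Big)f=\sigma f,\qquad \mathcal L=-2t\frac{d^2}{dt^2}-(2\kappa-t)\frac{d}{dt}. \tag{3}$$

With the weight $t^{\kappa-1}e^{-t/2}$, the operator $\mathcal L$ has eigenvalues $0,1,2,\dots$ and Laguerre polynomials as eigenfunctions. The interaction is bounded and positive. The eigenvalues $\sigma_j(g)$ are therefore simple and analytic in $g$, with $\sigma_j(0)=j$ and $\dot\sigma_j>0$, where a dot denotes $\partial_g$. We fix $j$, $Y$ and $d$, and choose $f$ real and analytic in $g$.

Let $T$ be the integral operator with kernel $\Psi$, and let $s_1\ge s_2\ge\dots$ be its singular values. The 1-RDM is $\rho=TT^\dagger$, with occupation numbers $\lambda_k=s_k^2$.

### A. Polynomial solutions

If $f$ is a polynomial of degree $n$, Eq. (3) forces $\sigma=n$ and $f(-b^2)=0$.

Conversely, fix $n\ge1$ and consider the $n$-dimensional space of polynomials of degree at most $n$ that vanish at $-b^2$. The operator $(t+b^2)(n-\mathcal L)$ maps this space into itself, and it is symmetric for the weight $t^{\kappa-1}e^{-t/2}/(t+b^2)$. It is also positive definite. Indeed, $n-\mathcal L\geq 0$ on polynomials of degree at most $n$, and its null vector is a Laguerre polynomial, which has no negative zeros.

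This operator thus has $n$ positive eigenvalues $g/2$. They are distinct, because the solution of Eq. (3) analytic at $0$ is unique up to a factor. Each of them solves $\sigma_j(g)=n$ for some $j<n$. Since $\sigma_j$ is strictly increasing, every $j=0,\dots,n-1$ occurs exactly once, and $\sigma_j(g)=n$ has no other solution with $g>0$. Hence

$$f\text{ is a polynomial}\iff \sigma\text{ is an integer}. \tag{4}$$

We call these couplings *solvable*. Branch $j$ has exactly one for each $n>j$. The first cases are

$$n=1:\ g=4\kappa+4d^2,\qquad n=2:\ g=6\kappa+4+6d^2\pm2\sqrt{d^4+2(\kappa-2)d^2+(\kappa+2)^2}.$$

For $D=1$ they include the curves computed in Ref. [5], whose index is $N=n-1$.

### B. An integral representation

For any $g>0$, the function $f$ is analytic in the plane cut along $(-\infty,-b^2]$. By the standard theory of irregular singular points [10], Eq. (3) has a solution asymptotic to $t^\sigma$ in $|\arg t|\le3\pi/2-\epsilon$. A second solution grows as $e^{t/2}t^{-\sigma-\kappa}$ on the positive axis. Normalizability selects the first, so $f=O(|t|^\sigma)$ at infinity throughout the cut plane.

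At $t=-b^2$ the exponents are $0$ and $1$. So $f$ is bounded there, and its only possible singular term is $\ln(t+b^2)$ times the solution with exponent $1$. The jump across the cut is therefore

$$f(-s-i0)-f(-s+i0)=2\pi i\,c\,y(s),\qquad s>b^2,$$

where $c$ is a real constant and

$$\big(s^\kappa e^{s/2}y'\big)'=s^{\kappa-1}e^{s/2}\Big[\frac\sigma2+\frac{g}{4(s-b^2)}\Big]y,\qquad y(b^2)=0,\quad y'(b^2)=1. \tag{5}$$

The bracket is positive, so $y'$ cannot vanish while $y>0$. Hence **$y(s)>0$ for all $s>b^2$**, for excited states as well as ground states.

Cauchy's formula applied to $f(t)/t^M$, with $M$ a large integer, gives

$$f(t)=P(t)+c\int_{b^2}^\infty\Big(-\frac ts\Big)^M\frac{y(s)}{s+t}\,ds, \tag{6}$$

where $P$ is the Taylor polynomial of $f$ of degree less than $M$. In particular, $c=0$ exactly at the solvable couplings.

We also need the dependence on $g$. Near any $g_0>0$, the quantities $\sigma$, $P$, $c$ and $y(s)$ extend holomorphically in $g$, because solutions of linear differential equations depend analytically on parameters. For $s\ge b^2+1$, one integration of Eq. (5) gives

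$$|y'(s)|\le Cs^{-1}\Big(1+\max_{[b^2+1,s]}|y|\Big).$$

By Gronwall's inequality, $y$ is polynomially bounded, uniformly for complex $g$ near $g_0$. For $M$ large, the right side of Eq. (6) is then holomorphic in $g$ and bounded by $C(1+t)^M$ for $t\ge0$.

Finally, the zeros of $c$ are simple:

$$\dot c\neq0\quad\text{at every solvable coupling.} \tag{7}$$

Otherwise Eq. (6) would make $\dot f$ a polynomial. Differentiating Eq. (3) at $\sigma=n$ gives

$$\Big(\mathcal L+\frac{g}{2(t+b^2)}-n\Big)\dot f=\Big(\dot\sigma-\frac1{2(t+b^2)}\Big)f .$$

The right side grows exactly as $t^n$, since $\dot\sigma>0$. The left side grows as $t^k$ if $\dot f$ has degree $k>n$, and is $O(t^{n-1})$ if $k\le n$. Both cases are impossible.

## III. Polynomial eigenfunctions

Let $\sigma=n$, so that $F$ is a polynomial of degree $K=2n+l$. As in Ref. [2], the 1-RDM is then finite. Its range is $e^{-x^2/2}$ times the span of the translates of $F$. This span equals the span $\mathcal D(F)$ of all partial derivatives of $F$, including $F$ itself.

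Let $F_0=Y(u)|u|^{2n}$. Since $\Delta(Yt^k)=4k(k+\kappa-1)Yt^{k-1}$, we can write $F=Q(\Delta)F_0$ for a polynomial $Q$ with $Q(0)\ne0$. On polynomials, $Q(\Delta)$ is inverted by a power series in $\Delta$. Therefore $\mathcal D(F)=\mathcal D(F_0)$, and the space of occupied orbitals does not depend on $d$ or $j$.

By the Funk–Hecke formula, $F_0(u)$ is a non-zero multiple of $\int_{S^{D-1}}(u\cdot\omega)^KY(\omega)\,d\omega$. Let $\mathcal P_k$ denote the homogeneous polynomials of degree $k$. For $q\in\mathcal P_k$ and $r\in\mathcal P_{K-k}$, the number $q(\partial)r(\partial)F_0$ is then a fixed non-zero multiple of

$$\mathcal B_k(q,r)=\int_{S^{D-1}}q\,r\,Y\,d\omega .$$

The derivatives of order $k$ thus span a space of dimension $\operatorname{rank}\mathcal B_k$, and

$$R:=\operatorname{rank}\rho=\sum_{k=0}^K\operatorname{rank}\mathcal B_k. \tag{8}$$

### A. The cases $l=0$ and $l=1$

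For $k\le n$, the choice $r=\bar q\,\bar Y|u|^{2(n-k)}$ shows that $\operatorname{rank}\mathcal B_k=\dim\mathcal P_k$. The case $K-k\le n$ is symmetric. When $l\le1$ these cases cover every $k$, and summing gives

$$R=\binom{n+D-1}{n}\Big(l+1+\frac{2n}{D}\Big). \tag{9}$$

For $l=0$, this uses the known ranks associated with powers of a quadratic form [11].

### B. Maximal projection of the angular momentum

Equation (9) also holds for every $l$ when $Y=z^l$, with $z=u_1+iu_2$. For $D=2$ this is immediate, because $F_0=z^{n+l}\bar z^n$ has $(n+l+1)(n+1)$ independent derivatives.

For $D\ge3$, write $u=(z,v)$ with $v\in\mathbb R^{D-2}$. On the sphere $|z|^2=1-v^2$. The part of $\mathcal P_k$ with azimuthal number $m$ is $|z|^{|m|}e^{im\arg z}\mathcal E_{k-|m|}$. Here $\mathcal E_s$ is spanned by the monomials in $v$ of degrees $s,s-2,\dots$, and $\mathcal E_s=0$ for $s<0$.

The form $\mathcal B_k$ couples this part only to the part of $\mathcal P_{K-k}$ with azimuthal number $-m-l$. It pairs $\mathcal E_s$ with $\mathcal E_{s'}$ through a positive weight on the ball $|v|<1$, where

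$$s=k-|m|,\qquad s'=K-k-|m+l|.$$

Since $s\equiv s'\pmod 2$, the two spaces are nested, and the rank of this block is $\dim\mathcal E_{\min(s,s')}$.

The monomials of degree $i$ in $v$ are therefore counted once for each pair $(k,m)$ with $i\le\min(s,s')$ and $i\equiv s\pmod 2$. Write $k=i+\alpha+\alpha'$ and $m=\alpha-\alpha'$, with integers $\alpha,\alpha'\ge0$. The condition $i\le s'$ becomes $\alpha\le n-i$ and $\alpha'\le n+l-i$. Hence

$$R=\sum_{i=0}^n\binom{i+D-3}{i}(n-i+1)(n+l-i+1).$$

This is the coefficient of $\zeta^n$ in $(1+\zeta)(1-\zeta)^{-D-1}+l(1-\zeta)^{-D}$, which is Eq. (9).

**Result 1.** *If $E-D-l=2n$ with $n$ an integer, the 1-RDM has the finite rank (8). If $l\le1$ or $Y=(u_1\pm iu_2)^l$, this rank is given by Eq. (9).*

For $D=1$ we get $R=2n+l+1$, in agreement with Ref. [5]. For $D=3$, Eq. (9) reads $R=(n+1)(n+2)(2n+3l+3)/6$.

## IV. Non-polynomial eigenfunctions

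From here on, $C$ denotes constants that are uniform for $g$ in compact intervals where the stated hypotheses hold. They may depend on auxiliary exponents, such as a small $\theta>0$.

### A. The wave function in momentum space

Let $m(p)=\int e^{-ip\cdot u}F(u)\,du$, understood as a tempered distribution. With $G=e^{-x^2/2}$ and $p=-i\nabla$, we have $T=G\,m(p)\,G$.

In Eq. (6), the factor $(-t/s)^M/(s+t)$ differs from $1/(s+t)$ by a polynomial in $t$. Polynomials contribute to $m$ only at $p=0$. We write $1/(s+t)=\int_0^\infty e^{-\tau(s+t)}d\tau$ and use

$$\int e^{-ip\cdot u}Y(u)e^{-\tau u^2}du=(-i/2)^l\pi^{D/2}\tau^{-\kappa}Y(p)e^{-p^2/4\tau}.$$

Testing against functions supported away from the origin, Fubini's theorem gives

$$m(p)=c\,(-i)^lY(p)\,\mu(|p|)\quad(p\neq0),\qquad \mu(r)=\frac{\pi^{D/2}}{2^l}\int_{b^2}^\infty\! ds\,y(s)\int_0^\infty \! d\tau\,\tau^{-\kappa}e^{-s\tau-r^2/4\tau}. \tag{10}$$

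Since $y$ is positive and polynomially bounded, $\mu$ is positive, decreasing, and bounded by a power of $1/r$ near $0$. The inner integral equals $2(2\sqrt s/r)^{\kappa-1}K_{\kappa-1}(r\sqrt s)$, with $K_{\kappa-1}$ the modified Bessel function. Also $y(s)\sim s-b^2$ at the endpoint. Laplace's method then gives

$$C^{-1}\le \mu(r)\,r^{\kappa+3/2}e^{br}\le C\qquad(r\ge1). \tag{11}$$

The upper bound also holds for $|\mu|$ at nearby complex $g$.

We use the norms $\|v\|_M=\|(p^2+x^2)^Mv\|$, which generate the topology of the Schwartz space $\mathcal S$. They satisfy $\|v\|_M\le\|v\|^{1-\theta}\|v\|_{M/\theta}^\theta$. Therefore

$$\|v\|_M\le C\|v\|^{1-\theta}\quad\text{on each bounded subset of }\mathcal S. \tag{12}$$

Define

$$w(p)=e^{-b\sqrt{1+p^2}},\qquad B=w(p)^{1/2}G.$$

The operator $B$ maps the unit ball of $L^2$ into a bounded subset of $\mathcal S$, since the Fourier transform of $G\phi$ has bounded derivatives of all orders.

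By Eq. (11) and Section II B, $m/w$ is a tempered distribution, holomorphic and locally bounded in $g$. Near any $g_0>0$ we can therefore choose $M$ so that

$$T=A^\dagger U(g)A,\qquad A=(p^2+x^2)^MB, \tag{13}$$

where $U(g)$ is a holomorphic family of bounded operators.

The operator $T$ also maps the unit ball into a bounded subset of $\mathcal S$. Indeed, $T\phi$ is $G$ times the convolution of a tempered distribution with the Schwartz function $w(p)G\phi$. Everything in this subsection holds at all $g>0$.

### B. Absence of vanishing occupations

Now let $c\ne0$. The distribution $m$ is singular at the origin and need not have a definite sign. One polynomial factor removes both difficulties.

Let $\varpi(p)=|p|^{2\nu}Y(p)$, with $\nu$ a large integer. Then $\bar\varpi\,m=c(-i)^lW$, where

$$W(p)=|p|^{2\nu}|Y(p)|^2\mu(|p|)$$

is a bounded function, positive almost everywhere. No term supported at the origin remains, since a high power of $|p|^2$ annihilates any such term. For a suitable $\nu'$, Eq. (11) gives

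$$W\ge C^{-1}(1+p^2)^{-\nu'}|\varpi|^2w. \tag{14}$$

Because $G\,\bar\varpi(p)=\bar\varpi(p-ix)\,G$, we have $GWG=\mathcal RT$ for a differential operator $\mathcal R$ with polynomial coefficients. Applying Eq. (12) to $T\phi$ gives

$$\langle\phi,GWG\phi\rangle\le C\|T\phi\|^{1-\theta}\qquad(\|\phi\|=1). \tag{15}$$

The same holds with $T^\dagger$ in place of $T$, on replacing $m$ by $\bar m$.

The left side of Eq. (15) is strictly positive. So $T$ and $T^\dagger$ are injective, and no occupation number vanishes. This last step is a form of the Fourier criterion of Ref. [6].

### C. Decay of the occupations

Let $Z(\beta)=\sum_ks_k^\beta$ for $0<\beta\le1$. We show that

$$\lim_{\beta\to0}\beta^{3D/2}Z(\beta)=Z_0:=\iint e^{-x^2-b|q|}\frac{dx\,dq}{(2\pi)^D}=\frac{D!}{(2b)^D\,\Gamma(1+D/2)}. \tag{16}$$

The constants $C$ below do not depend on $\beta$, so $C^\beta\to1$.

*Lower bound.* Let $\phi_k$ be an eigenbasis of $T^\dagger T$. Jensen's inequality and Eq. (15) give

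$$\operatorname{Tr}(GWG)^\beta\le\sum_k\langle\phi_k,GWG\phi_k\rangle^\beta\le C^\beta Z\big((1-\theta)\beta\big).$$

The Araki–Lieb–Thirring inequality [12] states that $\operatorname{Tr}(XX'X)^\beta\ge\operatorname{Tr}(X^\beta X'^\beta X^\beta)$ for positive operators $X,X'$ and $0<\beta\le1$. Hence

$$\operatorname{Tr}(GWG)^\beta\ge\iint e^{-\beta x^2}W(p)^\beta\frac{dx\,dp}{(2\pi)^D}=\beta^{-3D/2}\iint e^{-x^2}W(q/\beta)^\beta\frac{dx\,dq}{(2\pi)^D}.$$

By Eq. (11), $W(q/\beta)^\beta\to e^{-b|q|}$ for almost every $q$. Fatou's lemma, followed by $\theta\to0$, yields $\liminf\beta^{3D/2}Z(\beta)\ge Z_0$.

*Upper bound.* Horn's inequality [13] states that $\sum_k s_k(XX')^\beta\le\sum_k s_k(X)^\beta s_k(X')^\beta$. With Eq. (13) it gives $Z(\beta)\le C^\beta\operatorname{Tr}(A^\dagger A)^\beta$.

The coherent states

$$\phi_{\xi,q}(x)=(\pi\eta^2)^{-D/4}e^{-(x-\xi)^2/2\eta^2+iq\cdot x}$$

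resolve the identity with measure $d\xi\,dq/(2\pi)^D$. Jensen's inequality, in the manner of Berezin and Lieb [14], and Eq. (12) give

$$\operatorname{Tr}(A^\dagger A)^\beta\le\iint\|A\phi_{\xi,q}\|^{2\beta}\frac{d\xi\,dq}{(2\pi)^D}\le C^\beta\iint\|B\phi_{\xi,q}\|^{2\beta(1-\theta)}\frac{d\xi\,dq}{(2\pi)^D}. \tag{17}$$

The function $G\phi_{\xi,q}$ is a Gaussian packet with squared norm $(1+\eta^2)^{-D/2}e^{-\xi^2/(1+\eta^2)}$. Its momentum distribution is centered at $q$, with a width that depends only on $\eta$. Since $w(p)\le e^{-b|q|}e^{b|p-q|}$, we obtain

$$\|B\phi_{\xi,q}\|^2\le C_\eta\, e^{-\xi^2/(1+\eta^2)-b|q|}.$$

Therefore

$$\limsup_{\beta\to0}\beta^{3D/2}Z(\beta)\le Z_0(1+\eta^2)^{D/2}(1-\theta)^{-3D/2}.$$

Letting $\eta,\theta\to0$ proves Eq. (16).

The function $Z$ is the Laplace transform of the counting measure of the numbers $\ln(1/s_k)\geq0$. By Karamata's Tauberian theorem [15], Eq. (16) is equivalent to

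$$\#\{k:s_k\ge e^{-\Lambda}\}\sim \frac{Z_0\,\Lambda^{3D/2}}{\Gamma(1+3D/2)}\qquad(\Lambda\to\infty).$$

Inverting this relation gives the following.

**Result 2.** *If $E-D-l$ is not an even integer, zero is not an eigenvalue of the 1-RDM, and*

$$\ln\frac1{\lambda_k}\sim(8d)^{2/3}\left[\frac{\Gamma(1+D/2)\,\Gamma(1+3D/2)}{D!}\,k\right]^{2/(3D)}\qquad(k\to\infty). \tag{18}$$

The right side does not depend on $g$, $j$ or $Y$. For $D=1$ it equals $(3\pi dk)^{2/3}$.

## V. The Rényi and von Neumann entropies

The entropies are

$$S^a=\frac{\log_2\operatorname{Tr}\rho^a}{1-a}\quad(a>0,\ a\neq1),\qquad S_{vN}=-\operatorname{Tr}\rho\log_2\rho .$$

By Eq. (17), the singular values of the $g$-independent operator $A$ decay faster than any power of $k$. By Eq. (13), the same is true, locally uniformly in $g$, for $T$, its derivatives and its difference quotients. In particular $\rho$ is analytic in $g$ in trace norm. So $S^a$ is analytic for all $g>0$ when $a\geq2$ is an integer.

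### A. Small orders

At a solvable coupling, $S^a\to\log_2R$ as $a\to0$. At any other coupling, Eq. (16) with $\beta=2a$ gives

$$S^a=\frac{3D}{2}\log_2\frac1a+\log_2\frac{D!}{(8d)^D\,\Gamma(1+D/2)}+o(1). \tag{19}$$

### B. Behavior at a solvable coupling

Let $g_*$ be solvable and put $\delta=g-g_*$. Let $\Pi$ and $\Pi'$ project onto the kernels of $T_*=T(g_*)$ and $T_*^\dagger$. Denote by $\gamma_k$ the singular values of $\Pi'\dot T(g_*)\Pi$.

Since $c(g_*)=0$, the derivative $\dot m$ satisfies Eq. (10) with $\dot c$ in place of $c$. By Eq. (7), the argument of Section IV B applies to $\dot T(g_*)$, which is therefore injective. The operator $\Pi'\dot T(g_*)\Pi$ differs from it by an operator of finite rank, so **all $\gamma_k$ are positive**.

In the block decomposition defined by these projectors,

$$T=\begin{pmatrix}T_*+O(\delta)&O(\delta)\\O(\delta)&\delta\,\Pi'\dot T(g_*)\Pi+O(\delta^2)\end{pmatrix},$$

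and the upper left $R\times R$ block is invertible. Gaussian elimination makes $T$ block diagonal, using left and right factors of the form $1+O(\delta)$. It changes the lower right block by $O(\delta^2)$. The factors change each singular value by a relative amount $O(\delta)$. Hence, for every $k\ge1$,

$$\lambda_{R+k}(g)=\big(\gamma_k^2+o(1)\big)\,\delta^2. \tag{20}$$

Thus all the exponents left undetermined in Ref. [5] equal one.

To sum Eq. (20) over $k$, note that $T_*$ has rank $R$. For every $M$, this gives

$$s_{R+k}(T)\le s_k(T-T_*)\le C_M|\delta|\,k^{-M}.$$

By dominated convergence,

$$\sum_{k>R}\lambda_k^a=\big(\Omega_a+o(1)\big)|\delta|^{2a},\qquad \Omega_a=\sum_k\gamma_k^{2a}\in(0,\infty).$$

The same bound shows that $\sum_{k>R}(\lambda_k/\delta^2)\ln(\lambda_k/\delta^2)$ stays bounded.

The first $R$ eigenvalues stay separated from zero and from the others. Their contributions to $\operatorname{Tr}\rho^a$ and $S_{vN}$ are contour integrals of the resolvent, and so are analytic in $g$. Therefore, with functions $S_{\rm reg}^a$ and $S_{\rm reg}$ analytic at $g_*$,

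$$S^a(g)=S^a_{\rm reg}(g)+\frac{\Omega_a+o(1)}{(1-a)\,\ln2\,\operatorname{Tr}\rho(g_*)^a}\,|g-g_*|^{2a}, \tag{21}$$

$$S_{vN}(g)=S_{\rm reg}(g)+\big(\Omega_1+o(1)\big)(g-g_*)^2\log_2\frac1{(g-g_*)^2}. \tag{22}$$

Hence $S^a$ is not smooth at $g_*$ for any non-integer $a$, and $S_{vN}$ is not twice differentiable there.

### C. Behavior between solvable couplings

Positivity of each $\lambda_k$ does not by itself make the entropies smooth, because the $\lambda_k$ accumulate at zero. We need to bound the derivatives of $T$ relative to the singular values. Let $g$ range over a small compact interval that contains no solvable coupling.

For a unit vector $\phi$, let $v$ be the Fourier transform of $B\phi$. Equations (14) and (15) give

$$\big\|(1+p^2)^{-\nu'/2}\varpi v\big\|^2\le C\|T\phi\|^{1-\theta}.$$

The function inside the norm lies in a bounded subset of $\mathcal S$. By Eq. (12), all its Schwartz seminorms are at most $C\|T\phi\|^{(1-\theta)^2/2}$. The same is then true of $\varpi v$.

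Hörmander's division theorem [16] states that multiplication by a non-zero polynomial is a map $\mathcal S\to\mathcal S$ with a continuous inverse on its range. So the bound holds for $v$ too. Renaming $\theta$, we obtain

$$\|A\phi\|\le C\|T\phi\|^{1/2-\theta},$$

and likewise with $T^\dagger$ in place of $T$. Let $\phi_k,\psi_k$ be Schmidt vectors, with $T\phi_k=s_k\psi_k$ and $T^\dagger\psi_k=s_k\phi_k$. By Eq. (13), for every order of differentiation $h$,

$$|\langle\psi_i,(\partial_g^hT)\phi_k\rangle|\le C\,(s_is_k)^{1/2-\theta}. \tag{23}$$

Now set

$$\mathbf T=\begin{pmatrix}0&T\\T^\dagger&0\end{pmatrix},\qquad \Phi(\tau,g)=\ln\det\Big(1+\frac{i\mathbf T}{\tau}\Big)=\sum_k\ln\Big(1+\frac{\lambda_k}{\tau^2}\Big).$$

The operator $\mathbf T$ has eigenvalues $\pm s_k$ and the complete set of eigenvectors $(\psi_k,\pm\phi_k)/\sqrt2$.

With $\mathbf R=(\mathbf T-i\tau)^{-1}$, we have $\partial_g\Phi=\operatorname{Tr}(\mathbf R\,\partial_g\mathbf T)$. Thus $\partial_g^h\Phi$ is a finite combination of traces

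$$\operatorname{Tr}\big(\mathbf R\,\partial_g^{h_1}\mathbf T\cdots\mathbf R\,\partial_g^{h_r}\mathbf T\big),\qquad r\le h.$$

Expand such a trace in the eigenbasis of $\mathbf T$. By Eq. (23) and the inequality $|s-i\tau|\ge s^{1-3\theta}\tau^{3\theta}$, its modulus is at most

$$C\Big(\sum_k\frac{s_k^{1-2\theta}}{|s_k-i\tau|}\Big)^r\le C\big(\tau^{-3\theta}Z(\theta)\big)^r .$$

Also $\Phi\le C\tau^{-\theta}Z(\theta)$. Since $Z(\theta)$ is locally bounded in $g$ and $\theta$ is arbitrarily small,

$$|\partial_g^h\Phi(\tau,g)|\le C_{h,\epsilon}\,\tau^{-\epsilon}\qquad(0<\tau\le2) \tag{24}$$

for every $h\ge0$ and $\epsilon>0$.

For $0\le\lambda\le1$ and non-integer $a>0$, we have

$$\lambda^a=\frac{2a\sin\pi a}{\pi}\int_0^2\ln\Big(1+\frac\lambda{\tau^2}\Big)\tau^{2a-1}d\tau+\frac{a\sin\pi a}{\pi}\sum_{k\ge1}\frac{(-1)^{k-1}4^{a-k}}{k(k-a)}\lambda^k .$$

For $a<1$ this is the standard integral over $(0,\infty)$, with the logarithm expanded on $\tau>2$. The other cases follow by analytic continuation in $a$. Similarly,

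$$-\lambda\ln\lambda=2\int_0^2\ln\Big(1+\frac\lambda{\tau^2}\Big)\tau\,d\tau-\big[(4+\lambda)\ln(4+\lambda)-4\ln4\big].$$

Sum both identities over the $\lambda_k$. The integrals become integrals of $\Phi$, which are infinitely differentiable in $g$ by Eq. (24). The remaining terms are traces of power series in $\rho$ with radius $4$ and no constant term, so they are analytic in $g$. Together with Section V B, this proves the last result.

**Result 3.** *For $g>0$, the von Neumann entropy and each Rényi entropy of non-integer order are infinitely differentiable in $g$ precisely away from the solvable couplings. At those couplings they obey Eqs. (21) and (22).*

## VI. Discussion

For the states (2), four properties are equivalent:

- the energy coincides with a level of the non-interacting problem with the same $l$;
- the wave function is a polynomial times a Gaussian;
- the 1-RDM is finite;
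- the von Neumann entropy is not smooth in the coupling.

This turns the numerical picture of Ref. [5] into a theorem, and answers the question raised there about three dimensions and non-zero angular momentum. The singularity of the von Neumann entropy is weak, since its first derivative exists, but it is always present.

The mechanism is the branch point of $f$ at $u^2=-2d^2$. Its position fixes the decay law (18), which lies between the power law of Coulomb systems and the geometric law of harmonic ones. Its strength $c(g)$ has simple zeros at the solvable couplings, and this fixes the exponents in Eqs. (20)–(22). Equations (18) and (19) have no free parameters, so they can serve as asymptotic benchmarks for computed occupation numbers.

Some questions remain. We have not treated an excited center of mass or attractive couplings. For general $Y$ with $l\ge2$, the rank is given by the finite formula (8), which we have not reduced to closed form. We obtained only the leading term of $\ln\lambda_k$. Finally, we proved that the entropies are smooth between solvable couplings, but not that they are analytic there.
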